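# Generic uniqueness without angular control for the point source inverse problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A point source generates a wave for the operator $\partial_t^2-\Delta-q(x)$ in $\mathbb R^3$, and its Cauchy data are recorded on the sphere $|x|=R$ up to time $T$. Rakesh and Sacks proved that two potentials with the same data agree on $R<|x|<(R+T)/2$, provided their difference is angularly controlled. We remove this hypothesis for a dense $G_\delta$ set of smooth potentials that contains all real-analytic ones. Each potential in this set is determined among all locally bounded potentials. The result localizes to any open set of receivers. For the full sphere and $T>3R$, the potential is determined inside the sphere as well. For arbitrary pairs of potentials we prove uniqueness under a much weaker angular condition than that of Rakesh and Sacks.

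## 1. Introduction

A *potential* is a real function $q\in L^\infty_{\rm loc}(\mathbb R^3)$. Equalities between measurable functions hold almost everywhere. Write $x=r\theta$ with $\theta\in\mathbb S^2$, and set
$$\Box=\partial_t^2-\Delta,\qquad P_q=\Box-q,\qquad E=\frac{\delta(t-r)}{4\pi r}.$$
The forward solution of $P_qU=8\pi\delta(x,t)$ is $U=8\pi E+u_q$. Here $u=u_q$ is the unique locally bounded solution (Lemma 5) of
$$P_qu=\frac{2q}{r}\,\delta(t-r),\qquad u=0\ \text{ for } t<r. \tag{1}$$

For $\chi\in C_c^\infty(\mathbb R)$, the function $u^\chi(x)=\int u(x,t)\chi(t)\,dt$ satisfies
$$\Delta u^\chi=u^{\chi''}-qu^\chi-2q\chi(r)/r. \tag{2}$$
Away from the origin it is therefore in $W^{2,m}_{\rm loc}$ for all $m<\infty$, and hence in $C^1$. So for $0<R<T$ and nonempty open $\Gamma\subset\mathbb S^2$, the data
$$F_{R,T,\Gamma}(q)=(u_q,\partial_ru_q)\big|_{R\Gamma\times(-\infty,T)}$$
are well defined as distributions in $t$. For $q\in C^8$ and $\Gamma=\mathbb S^2$ they are equivalent to the data of [RS].

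### Previous results

Rakesh and Sacks [RS, Theorem 1.3] consider $q_1,q_2\in C^8$ with the same data on the full sphere. Put $f=q_1-q_2$ and $\phi(r\theta)=\int_0^rf(\sigma\theta)\,d\sigma$. They prove that $f=0$ for $R\le r\le (R+T)/2$ if, on every sphere in this annulus,
$$\|\phi\|_{H^2}+\|f\|_{H^1}\le\gamma\big(\|\phi\|_{H^1}+\|f\|_{L^2}\big). \tag{3}$$
Inside the sphere they prove uniqueness when $T>3R$ and one potential is small. They also treat the linearization at a radial potential.

Rakesh and Salo [RSa1] list the point source problem for compactly supported potentials as open, and prove uniqueness when a second source is added. They also record Romanov's observation that zero data force $q=0$.

For other formally determined data, angular or transversal control is used in [RU, Bl, RSa2]. Romanov [Ro] obtains uniqueness in related problems when *both* potentials are analytic in the transversal variables. Stefanov [St] proves generic local uniqueness for fixed angle scattering and backscattering with compactly supported potentials. An additional difficulty in the present problem is that some singularities of $q$ in the annulus never reach the receivers [RS, §1].

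### New results

**Definition.** A potential $q$ is *rigid* if the following holds for all $0<R<T$, all nonempty open $\Gamma\subset\mathbb S^2$, and **every** potential $q'$ with $F_{R,T,\Gamma}(q')=F_{R,T,\Gamma}(q)$:

* **(a)** $q'=q$ on $\{r\theta: R<r<(R+T)/2,\ \theta\in\Gamma\}$;
* **(b)** if $\Gamma=\mathbb S^2$ and $T>3R$, then $q'=q$ on the whole ball $r<(R+T)/2$.

No smoothness, smallness or angular control is assumed of $q'$ or of $q'-q$. The potentials are not assumed to agree in $r<R$.

**Theorem 1.** Every real-analytic potential on $\mathbb R^3$ is rigid.

**Theorem 2.** For each $k\in\{0,1,\dots,\infty\}$, the rigid potentials in the Fréchet space $C^k(\mathbb R^3)$ form a dense $G_\delta$ set.

The radius $(R+T)/2$ is optimal by finite speed of propagation. The threshold $3R$ in Theorem 1 cannot be lowered (Section 7).

The third result concerns arbitrary pairs and contains the theorem of Rakesh and Sacks. Let $\Pi_L$ be the spectral projection of $-\Delta_{\mathbb S^2}$ onto $[0,L^2]$. For a norm $Y$ on $\mathbb S^2$ and a given radius $\rho$, put
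$$\|f\|_{Y,h}=\int_\rho^{\rho+h}\|f(r\,\cdot)\|_Y\,dr .$$

**Theorem 3.** Let $q_1,q_2$ be potentials with $F_{R,T,\mathbb S^2}(q_1)=F_{R,T,\mathbb S^2}(q_2)$, and let $f=q_1-q_2$. Suppose $R\le\rho<(R+T)/2$ and $f=0$ on $R<r<\rho$. Then there is $C$ such that, for all small $h>0$ and all $L\ge0$,
$$\|\Pi_Lf\|_{L^2,h}\le Ch\cosh(Lh/\rho)\,\|f\|_{L^2,h},\qquad \|\Pi_0f\|_{L^1,h}\le Ch\|f\|_{L^1,h}. \tag{4}$$
Consequently $q_1=q_2$ on $R<r<(R+T)/2$ under any one of the following conditions.

1. For each $\rho\in[R,(R+T)/2)$ there are $s,\gamma>0$ such that $\|f\|_{H^s,h}\le\gamma h^{-s}\|f\|_{L^2,h}$ along some sequence $h\to0$.
2. On almost every sphere in the annulus, $f$ does not change sign.
3. $q_1,q_2\in C^8$ and (3) holds.

Thus angular control of any positive order suffices, even with a constant that blows up.

We do not prove that every smooth potential is rigid. Theorem 2 also makes no claim about subspaces of potentials with prescribed compact support.

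**Method.** Suppose $q$ is analytic and $q'$ has the same data. Near a first point of disagreement, we show that the wave for $q'$ continues analytically in time across the light cone. On the cone the potential is a first derivative of the wave. The wave equation then becomes a closed nonlinear elliptic equation, which forces $q'$ to be analytic along rays. Theorem 2 follows by weak compactness and Baire's theorem.

Several ingredients are known. The use of a Gaussian transform in time to reach an elliptic equation goes back to work such as Robbiano's [Rb], and the inversion formula in Lemma 7 is Lebeau's. Lemma 8 uses nested-domain estimates of Morrey–Nirenberg type. Observability is used to obtain analyticity in time in [LLo]. Section 6 refines the sideways argument of [SS, RS].

## 2. Preliminaries

We use standard elliptic and energy estimates, together with three published results. In each, $q=q(x)$ is bounded.

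**(T) Tataru's theorem** [Ta]; see also [LL]. Let $v\in H^1_{\rm loc}$ solve $P_qv=0$ near $X_0\in\mathbb R^4$. Let $\psi$ be smooth with $|\psi_t|<|\nabla_x\psi|$ at $X_0$. If $v=0$ on $\{\psi<\psi(X_0)\}$ near $X_0$, then $v=0$ near $X_0$.

**(B) Three-ball inequality** [ARRV]. There are $c,C>0$ and $\alpha\in(0,1)$ with the following property. If $(\Delta+V)v=f$ in $B_4\subset\mathbb R^4$, with $V$ real and $|V|\le c$, then in supremum norms on concentric balls
$$\|v\|_{B_2}\le C\big(\|v\|_{B_1}+\|f\|_{B_4}\big)^\alpha\big(\|v\|_{B_4}+\|f\|_{B_4}\big)^{1-\alpha}.$$
This form follows from the usual $L^2$ form by interior estimates.

**(O) Observability** [KM]; also used in [RS, §4]. If $I$ is a bounded interval of length greater than $2\rho$, then
$$\|v\|_{H^1(B_\rho\times I)}\le C\|P_qv\|_{L^2(B_\rho\times I)}$$
for all $v\in H^2(B_\rho\times I)$ that vanish near $\partial B_\rho\times I$.

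Mollification in $t$ commutes with $P_q$. By elliptic regularity in $x$, it turns a locally bounded solution into an $H^2_{\rm loc}$ solution. The next lemma is a standard consequence of (T).

**Lemma 4.** Let $|e|=1$ and $\ell>0$. Suppose a bounded function $v$ solves $P_qv=0$ near the triangle
$$\{(y+se,t):0\le s\le\ell,\ |t-t_*|\le\ell-s\}$$
and vanishes near its base $s=0$. Then $v$ vanishes near the apex $(y+\ell e,t_*)$.

*Proof.* Take $y=0$, $t_*=0$, $e=e_3$ and $x=(x',s)$. Put
$$\psi=s+(1-\varepsilon)\sqrt{t^2+\varepsilon^2}+|x'|^2/\varepsilon,\qquad N=\{s\ge0,\ \psi\le\ell+\varepsilon\}.$$
The compact set $N$ is a neighbourhood of the apex. For small $\varepsilon$, the equation holds near $N$ and $v$ vanishes near $N\cap\{s=0\}$. After mollifying in $t$ we may assume $v\in H^2_{\rm loc}$. If $\operatorname{supp}v$ met $N$, a minimum point of $\psi$ on the intersection would have $s>0$ and would contradict (T). ∎

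**Lemma 5.** Problem (1) has a unique locally bounded solution. On $t<T$ it depends only on $q|_{B_T}$ and is bounded in terms of $T$ and $\|q\|_{L^\infty(B_T)}$. If $q$ is real-analytic, then $u_q|_{t>r}$ extends analytically to a neighbourhood of each point with $t\ge r$ and $t>0$.

*Proof.* Put $m=\sqrt{t^2-r^2}$. The convolution powers of $E$ are the Riesz kernels
$$8\pi E^{*(n+1)}=\frac{(m^2/4)^{n-1}}{n!\,(n-1)!}\,\mathbf 1_{t>r},\qquad n\ge1.$$
Let $\mathcal Kv=E*(qv)$. Problem (1) is equivalent to $u=\mathcal K(8\pi E+u)$. Since $E\ge0$, on $t<T$ we have $|\mathcal K^nE|\le \|q\|_{L^\infty(B_T)}^nE^{*(n+1)}$. Hence $u_q=8\pi\sum_{n\ge1}\mathcal K^nE$ converges, with the stated bound. The same majorization, applied to $v=\mathcal K^nv$, gives uniqueness.

Now let $q$ be analytic. The measure $E^{\otimes(n+1)}$ is a measure on polygonal paths that start at the origin and have $n+1$ future null edges. Weight each path by the product of the values of $q$ at its $n$ intermediate vertices. Pushing forward to the endpoint then gives $\mathcal K^nE$.

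Disintegrate $E^{\otimes(n+1)}$ over the endpoint. Time-orientation preserving Lorentz maps leave $E$ invariant, and dilations multiply it by constants. Together these maps act transitively on $\{t>r\}$. The conditional probabilities are therefore the images of a single $O(3)$-invariant probability measure $\mu_n$ on paths ending at $(0,1)$. The vertices $(y_j,s_j)$ of these paths satisfy $|y_j|\le s_j\le1$. Applying the boost and dilation that send $(0,1)$ to $(x,t)$ gives
$$u_q(x,t)=\sum_{n\ge1}\frac{(m^2/4)^{n-1}}{n!\,(n-1)!}\int\prod_{j=1}^nq(s_jx+Ay_j)\,d\mu_n, \tag{5}$$
where
$$A=mI+\frac{xx^{\mathsf T}}{t+m}=t\,\theta\theta^{\mathsf T}+m(I-\theta\theta^{\mathsf T}).$$

Fix $(x_0,t_0)$ with $t_0\ge|x_0|$ and $t_0>0$, and treat $m$ as an independent variable near its value $m_0$. For complex $(x,t,m)$ near $(x_0,t_0,m_0)$, all arguments of $q$ in (5) lie in a small complex neighbourhood of one real compact set, uniformly in $n$. So (5) is holomorphic in $(x,t,m)$. This settles the case $m_0>0$.

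If $m_0=0$, then $x_0\ne0$. For real $x$, invariance of $\mu_n$ under $2\theta\theta^{\mathsf T}-I$ shows that (5) is even in $m$, and this persists for complex $x$. Thus (5) is a holomorphic function of $(x,t,m^2)$, and we substitute $m^2=t^2-x\cdot x$. ∎

**Lemma 6.** If $q_n\to q$ weak-$*$ in $L^\infty(B_T)$, then $u_{q_n}^\chi\to u_q^\chi$ in $C^1_{\rm loc}(\mathbb R^3\setminus0)$ for every $\chi\in C_c^\infty(-\infty,T)$.

*Proof.* The $u_{q_n}$ are uniformly bounded on $t<T$. Pass to any weak-$*$ convergent subsequence, with limit $u$. By (2), the $u_{q_n}^\chi$ are bounded in $W^{2,4}_{\rm loc}(\mathbb R^3\setminus0)$, so they converge to $u^\chi$ in $C^1_{\rm loc}(\mathbb R^3\setminus0)$. Being uniformly bounded, they also converge in $L^1(B_T)$. We can therefore pass to the limit in (2) on all of $\mathbb R^3$. Hence $u$ solves (1) for $t<T$, and $u=u_q$. ∎

**Gluing.** Suppose $F_{R,T,\Gamma}(q')=F_{R,T,\Gamma}(q)$, and let $\mathcal C=\{r\theta:r>0,\ \theta\in\Gamma\}$. Define $(p,w)$ to be $(q,u_q)$ on one side of $r=R$ and $(q',u_{q'})$ on the other. For $\chi\in C_c^\infty(-\infty,T)$, neither $w^\chi$ nor $\partial_rw^\chi$ jumps across $R\Gamma$. Hence (2) holds across it. So $w$ solves (1) with potential $p$ in $\mathcal C\times(-\infty,T)$, and in $\mathbb R^3\times(-\infty,T)$ if $\Gamma=\mathbb S^2$.

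## 3. Two analyticity lemmas

Let $D(t_0,\delta)\subset\mathbb C$ be the open disc with centre $t_0$ and radius $\delta$. For open $N\subset\mathbb R^3$, call $v$ *$t$-holomorphic* on $N\times D(t_0,\delta)$ if it is bounded, measurable, and holomorphic in $t$.

If such a $v$ solves $P_pv=0$ for $t$ in a real interval, it does so throughout the disc, by the identity theorem. On $t$-holomorphic functions, $-\Box$ agrees with the elliptic operator
$$\mathcal L=\Delta_x+\partial_{\operatorname{Re}t}^2+2\partial_{\operatorname{Im}t}^2$$
in five real variables. In particular, $t$-holomorphic solutions are locally $C^{1,1/2}$.

The first lemma says that the radius of analyticity in time is preserved, up to an arbitrarily small loss, just across a spatial boundary. The real time interval on which the solution is given may be much shorter than this radius.

**Lemma 7.** Let $p(x)$ be bounded, and let $w$ be a bounded solution of $P_pw=0$ near $(x_0,t_0)$. Let $G\subset\mathbb R^3$ be an open set that, near $x_0$, is one side of a smooth surface through $x_0$. Let $N$ be a neighbourhood of $x_0$. Suppose that over $G$, near $(x_0,t_0)$, $w$ equals a function $g$ that is $t$-holomorphic on $(G\cap N)\times D(t_0,\delta)$.

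Then for every $\delta'<\delta$ there are a neighbourhood $N'$ of $x_0$ and a $t$-holomorphic function on $N'\times D(t_0,\delta')$ that equals $w$ near $(x_0,t_0)$.

*Proof.* After a translation and a dilation, we may assume that $t_0=0$, that $\delta>3$, and that the hypotheses on $w$ hold on $N\times(-3,3)$.

Let $\nu$ be the outer unit normal of $G$ at $x_0$. Let $\mathcal B_j\subset\mathbb R^3_x\times\mathbb R_\sigma$ be the ball with centre $(x_0-\varepsilon\nu,0)$ and radius $j\varepsilon$. For small $\varepsilon$, $\mathcal B_1$ lies over $G$ and $\mathcal B_4$ lies over $N$.

Suppose $v(x,z)$ is holomorphic in $z$ and $(\partial_z^2-\Delta-p)v=f$. Then $v(x,z_0+i\sigma)$ solves $(\Delta_{x,\sigma}+p)v=-f$. Rescaling (B) gives
$$\sup_{|x-x_0|<\varepsilon}|v(x,z_0)|\le C\big(\|v\|_{\mathcal B_1}+\|f\|_{\mathcal B_4}\big)^\alpha\big(\|v\|_{\mathcal B_4}+\|f\|_{\mathcal B_4}\big)^{1-\alpha}. \tag{6}$$
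The norms are taken at $z=z_0+i\sigma$. The constants $C,\alpha$ do not depend on small $\varepsilon$.

*Step 1: some positive radius is admissible.* Choose $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For $\lambda\ge0$ put
$$k_\lambda^\pm(y)=\frac{1\pm iy}{2\pi}e^{\lambda(\pm iy-y^2)},\qquad v_\lambda^\pm(x,z)=\int k_\lambda^\pm(z-t)\chi(t)w(x,t)\,dt.$$
Then
$$f_\lambda^\pm:=(\partial_z^2-\Delta-p)v_\lambda^\pm=2(k_\lambda^\pm)'*(\chi'w)-k_\lambda^\pm*(\chi''w).$$

For $x\in G\cap N$, use $g$ to deform $[-1,1]$ to the path $t=a\mp ib$, where $-1\le a\le1$ and $b=(1-a^2)/2$. On this path
$$\operatorname{Re}(\mp it-t^2)=-b+b^2-a^2\le-\tfrac14 .$$
The same bound holds for real $t$ with $1\le|t|\le2$. So, for small $\varepsilon$ and $|z|\le5\varepsilon$,
$$|v_\lambda^\pm|\le Ce^{-\lambda/6}\ \text{ over }G\cap N,\qquad |f_\lambda^\pm|\le Ce^{-\lambda/6}\ \text{ over }N.$$
Also $|v_\lambda^\pm|\le Ce^{10\varepsilon\lambda}$ over $N$, because $\operatorname{Re}(\pm iy-y^2)\le|\operatorname{Im}y|+|\operatorname{Im}y|^2$. By (6),
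$$|v_\lambda^\pm(x,z)|\le Ce^{-(\alpha/6-10\varepsilon)\lambda}\qquad(|x-x_0|<\varepsilon,\ |z|<\varepsilon).$$
For $\varepsilon<\alpha/60$, the integral $\int_0^\infty(v_\lambda^++v_\lambda^-)\,d\lambda$ is therefore $t$-holomorphic on this set.

This integral equals $w$ for real $z$. Indeed,
$$\int_0^\Lambda(k_\lambda^++k_\lambda^-)(y)\,d\lambda=\frac{\sin\Lambda y}{\pi y}e^{-\Lambda y^2}.$$
The Fourier transform of this kernel is $\mathbf 1_{[-\Lambda,\Lambda]}$ convolved with a Gaussian probability density of variance $2\Lambda$. It is bounded by $1$ and tends to $1$ pointwise. So convolution with the kernel tends strongly to the identity on $L^2(\mathbb R)$.

*Step 2: improving the radius.* Let $\beta\in(0,\delta]$ be the supremum of the admissible radii $\delta'<\delta$. Take $0<\beta'<\beta$ and a corresponding extension $v$. It equals $g$ over $G$ near $x_0$. For small $\varepsilon$, Cauchy's estimates give, with $z_0=0$,
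$$\|\partial_t^jv\|_{\mathcal B_1}\le Cj!(\delta-4\varepsilon)^{-j},\qquad \|\partial_t^jv\|_{\mathcal B_4}\le Cj!(\beta'-4\varepsilon)^{-j}.$$
Apply (6) to each solution $\partial_t^jv$, with $f=0$, and sum the Taylor series at $t=0$. This yields
$$\beta\ge(\delta-4\varepsilon)^\alpha(\beta'-4\varepsilon)^{1-\alpha}.$$
Let $\varepsilon\to0$ and then $\beta'\to\beta$. Since $\beta>0$, we get $\beta=\delta$. ∎

The second lemma transfers analyticity from the wave to the potential.

**Lemma 8.** Let $r_0=|x_0|>0$, and let $w$ solve (1) near $(x_0,r_0)$ with a bounded potential $p$. Suppose $w=v\mathbf 1_{t>r}$ there, where $v$ is $t$-holomorphic on $N\times D(r_0,\delta)$ for some neighbourhood $N$ of $x_0$. Then, near $x_0$, $p$ is smooth and $|(r\partial_r)^kp|\le C^{k+1}k!$ for all $k$. In particular, $p$ is analytic along rays from the origin near $x_0$.

*Proof.* Shrink $N$. The equation $P_pv=0$ holds for $t>r$, hence throughout the disc. Thus $\mathcal Lv=-pv$. For real $t$,
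$$P_p(v\mathbf 1_{t>r})=2(v_t+v_r+v/r)\,\delta(t-r).$$
Let $Z=x\cdot\nabla_x+t\partial_t$. Comparison with (1) gives
$$p(x)=((Z+1)v)(x,|x|). \tag{7}$$
If $v\in C^{k,1/2}_{\rm loc}$ with $k\ge1$, then (7) gives $p\in C^{k-1,1/2}_{\rm loc}$, and Schauder theory gives $v\in C^{k+1,1/2}_{\rm loc}$. So $p$ and $v$ are smooth.

The field $Z$ preserves holomorphy in $t$, is tangent to the cone $t=r$, and satisfies $\Box Z=(Z+2)\Box$. Hence
$$\mathcal LZ^kv=-(Z+2)^k(pv),\qquad Z^jp(x)=(Z^{j+1}v+Z^jv)(x,|x|). \tag{8}$$

For $(x,t)\in\mathbb R^3\times\mathbb C$ put
$$d(x,t)=\varepsilon-|x-x_0|-\big|t-|x|\big|.$$
Fix $\varepsilon\in(0,1]$ so that $\Omega=\{d>0\}$ has compact closure in $N\times D(r_0,\delta)$. Define the finite numbers
$$a_k=\frac1{k!}\sup_\Omega d^k|Z^kv|.$$
Since $d(x,t)\le d(x,|x|)\le1$, the second identity in (8) gives
$$d^{j+1}|Z^jp|/j!\le(j+1)a_{j+1}+a_j\quad\text{on }\Omega. \tag{9}$$

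Let $k\ge1$ and $Y\in\Omega$. Let $B$ be the ball in $\mathbb R^5$ with centre $Y$ and radius $h=d(Y)/(3k+3)$. Since $d$ is $3$-Lipschitz, $d\ge\frac k{k+1}d(Y)$ on $B$. Thus $d(Y)^j\le4d^j$ on $B$ for $0\le j\le k+1$. The interior gradient estimate for $\mathcal L$ gives
$$|Z^{k+1}v(Y)|\le C\Big(h^{-1}\sup_B|Z^kv|+h\sup_B|(Z+2)^k(pv)|\Big).$$
By Leibniz's rule,
$$\frac{(Z+2)^k(pv)}{k!}=\sum_{i+j+l=k}\frac{2^i}{i!}\,\frac{Z^jp}{j!}\,\frac{Z^lv}{l!}.$$
Multiply the gradient estimate by $d(Y)^{k+1}/(k+1)!$ and use (9). With $C$ independent of $k$, we obtain
$$a_{k+1}\le Ca_k+\frac C{k+1}\sum_{i+j+l=k}\frac{2^i}{i!}(a_{j+1}+a_j)a_l. \tag{10}$$

Choose $k_0\ge1$ with $Ce^2(a_0+1)/(k_0+1)\le\frac12$. Put $\Sigma_n=\sum_{k=1}^na_kz^k$, and choose $z\in(0,1]$ so small that
$$2\Sigma_{k_0}+z(2C+a_0+1)\le1.$$
Multiplying (10) by $z^{k+1}$ and summing over $k_0\le k\le n$ gives
$$\Sigma_{n+1}\le\Sigma_{k_0}+Cz\Sigma_n+\frac{Ce^2}{k_0+1}\big(\Sigma_{n+1}+z(a_0+\Sigma_n)\big)(a_0+\Sigma_n).$$
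If $\Sigma_n\le1$, we absorb $\frac12\Sigma_{n+1}$ into the left side and obtain $\Sigma_{n+1}\le1$. By induction from $n=k_0$, $a_k\le z^{-k}$ for all $k\ge1$. The lemma now follows from (9). ∎

## 4. Proof of Theorem 1

Let $q$ be real-analytic, and let $q'$ be any potential with the same data.

### Part (a)

Glue $(q,u_q)$ in $r<R$ to $(q',u_{q'})$ in $r>R$, obtaining $(p,w)$ over $\mathcal C$. Fix $\theta_*\in\Gamma$ and $R<\rho<(R+T)/2$. On $\mathbb R^3\setminus0$ put
$$\psi=r+M|\theta-\theta_*|^2,$$
with $M$ so large that $\{\psi\le\rho\}\subset\mathcal C$. It suffices to show that $\operatorname{supp}(p-q)\cap\{\psi\le\rho\}$ is empty.

This set is compact. If it is nonempty, let $x_0$ minimize $\psi$ on it. Put $r_0=|x_0|$ and $G=\{\psi<\psi(x_0)\}$. Then $p=q$ on $G$, and $G$ is preserved when $r$ is decreased.

*The waves agree over $G$.* The difference $w-u_q$ solves $P_q(w-u_q)=0$ in $G\times(-\infty,T)$ and vanishes for $r<R$. Lemma 4, applied along radial segments, shows that it vanishes for $x\in G$ and $t<T-(r-R)_+$. Since $2r_0<R+T$, we have $w=u_q$ over $G$ near $(x_0,r_0)$.

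*Continuation in time.* By Lemma 5 we can choose $a>0$ and a ball $N$ about $x_0$, of radius less than $a/2$, with these properties:

* $u_q|_{t>r}$ has a $t$-holomorphic extension $g$ to $N\times D(r_0,5a)$;
* on $N\times(r_0-5a,r_0+5a)$, $w$ solves (1) with potential $p$ and equals $u_q$ over $G$.

Near $(x_0,r_0+a)$ we have $P_pw=0$. Apply Lemma 7 at this point with $\delta=4a$ and $\delta'=3a$. We obtain a smaller ball $N'$ about $x_0$ and a $t$-holomorphic function $v$ on $N'\times D(r_0+a,3a)$. After shrinking $N'$, the identity theorem gives $P_pv=0$, and $v=g$ over $G\cap N'$. Note that this disc contains $D(r_0,2a)$.

*The continuation equals the wave down to the cone.* In the region
$$\{x\in N',\ r<t<r_0+2a\}$$
we have $P_p(w-v)=0$, and $w-v$ vanishes over $G$. Fix a small $\ell\in(0,a)$. For all $x=r\theta$ sufficiently close to $x_0$, the segment from $(r-\ell)\theta$ to $x$ lies in $N'$ and starts in $G$. For $r<t<r_0+a$, consider the triangle
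$$\{((r-\sigma)\theta,t'):0\le\sigma\le\ell,\ |t'-t|\le\sigma\}.$$
It lies in the region above, because $t'-(r-\sigma)\ge t-r>0$. Its base lies over $G$. Lemma 4 gives $w=v$ near its apex $(x,t)$.

Thus $w=v\mathbf 1_{t>r}$ near $(x_0,r_0)$. By Lemma 8, $p-q$ is smooth, and analytic along rays, in a ball about $x_0$. Every ray passing sufficiently close to $x_0$ meets $G$ in that ball, and $p=q$ on $G$. Hence $p=q$ near $x_0$, a contradiction.

### Part (b)

Now glue $(q',u_{q'})$ in $r<R$ to $(q,u_q)$ in $r>R$. Call the result $(p,w)$, and let $v=w-u_q$. By (a), it suffices to show $p=q$. If this fails, let $\rho\in(0,R]$ be the largest radius attained on $\operatorname{supp}(p-q)$.

Lemma 4, applied inward along rays, gives
$$v=0\quad\text{for } r>\rho,\quad t<T':=T-R+\rho.$$
By Lemma 5, for some $a>0$ the function $u_q|_{t>r}$ has an analytic extension $g$ near $\overline{B_\rho}\times[\rho-a,T']$. Put $f=(p-q)g$, extended by zero to $r>\rho$. Then $\|\partial_t^jf\|_\infty\le C^{j+1}j!$, and
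$$P_pv=f\quad\text{in }\mathcal O=\{\rho-a<t<T',\ t>\min(r,\rho)\}.$$

Since $T'-\rho=T-R>2\rho$, we can choose $\rho'>\rho$ and a compact interval $I\subset(\rho,T')$ of length greater than $2\rho'$. Apply (O) on $B_{\rho'}\times I$ to the time derivatives of time mollifications of $v$. Removing the mollification gives
$$\|\partial_t^jv\|_{H^1(\mathbb R^3\times I)}\le C^{j+1}j!\qquad(j\ge0).$$
So $v$ is smooth on $I$ with values in $H^1(\mathbb R^3)$. At a fixed interior time $t_1\in I$, we have $\|\partial_t^jv(t_1)\|_{H^1}\le C^{j+1}j!$ with a larger $C$.

Let $\tilde v$ be the finite energy solution of $P_p\tilde v=f$ on $\mathbb R^3\times(\rho-a,T')$ with the Cauchy data of $v$ at $t_1$. It has bounded spatial support and equals $v$ for $t\in I$. Its time derivatives solve $P_p\partial_t^j\tilde v=\partial_t^jf$, and they have finite energy, as one sees by difference quotients. The energy estimate has a constant independent of $j$, so
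$$\sup_t\|\partial_t^j\tilde v(t)\|_{H^1}\le C^{j+1}j!.$$
The equation then gives bounds of the same form in $H^2(\mathbb R^3)\subset L^\infty$. Hence $\tilde v$ has a $t$-holomorphic extension to a disc about $t=\rho$.

For any point of $\mathcal O$ with $t<t_1$, its future cone up to time $t_1$ lies in $\mathcal O$. Finite speed of propagation, applied backward to time mollifications of $v-\tilde v$, gives $v=\tilde v$ at such points. Therefore
$$w=(g+\tilde v)\mathbf 1_{t>r}\quad\text{near every point with } r=t=\rho.$$
By Lemma 8, $p-q$ is analytic along rays near the sphere $r=\rho$. It vanishes outside that sphere, and hence near it. This contradicts the choice of $\rho$. ∎

## 5. Proof of Theorem 2

Fix a countable base of nonempty open subsets of $\mathbb S^2$ that includes $\mathbb S^2$ itself. Consider the countably many tuples consisting of rationals $0<a<b<T$, a set $\Gamma$ in the base, an integer $m\ge1$, and a ball $B$ with rational centre and radius, subject to one of these conditions:

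* $B\subset\{b<r<(a+T)/2,\ \theta\in\Gamma\}$;
* $\Gamma=\mathbb S^2$, $T>3b$, and $B\subset\{r<(a+T)/2\}$.

For each tuple, let $\mathcal E$ be the set of $q\in C^k(\mathbb R^3)$ for which there are $R\in[a,b]$ and a potential $q'$ with
$$\|q'\|_{L^\infty(B_T)}\le m,\qquad F_{R,T,\Gamma}(q')=F_{R,T,\Gamma}(q),\qquad \Big|\int_B(q'-q)\Big|\ge\frac1m. \tag{11}$$

No element of $\mathcal E$ is rigid. Conversely, suppose rigidity of $q$ fails for some $R,T,\Gamma,q'$. Choose a Lebesgue point of $q'-q$, with nonzero value, in the region where the conclusion fails. Decrease $T$ slightly to a rational and choose $a<R<b$ close to $R$. In case (a), also shrink $\Gamma$ to a base element containing the direction of the point. A small rational ball around the point and a large $m$ then give (11). So the non-rigid potentials in $C^k$ are exactly the union of the sets $\mathcal E$.

Each $\mathcal E$ is closed. Let $q_n\in\mathcal E$ converge to $q$, with corresponding $R_n$ and $q_n'$. Along a subsequence, $R_n\to R$ and $q_n'\to q'$ weak-$*$ in $L^\infty(B_T)$. Extend $q'$ by zero. The first and third conditions in (11) pass to the limit directly. The second passes to the limit by Lemma 6, applied to both sequences. Thus $q\in\mathcal E$.

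By Theorem 1, $\mathcal E$ contains no polynomial. Polynomials are dense in $C^k(\mathbb R^3)$, so $\mathcal E$ is nowhere dense. Baire's theorem completes the proof. ∎

## 6. Proof of Theorem 3

Glue $(q_2,u_{q_2})$ in $r<R$ to $(q_1,u_{q_1})$ in $r>R$, obtaining $(p,w)$. Put $W=w-u_{q_2}$. Redefine $f$ to be zero in $r<R$, so that $f=p-q_2$. For $t<T$,
$$r\Box W=2f\delta(t-r)+\Phi,\qquad \Phi=r(pW+fu_{q_2}). \tag{12}$$
By Lemma 4, $W=0$ for $r<\rho$ and $t<T':=T-\rho+R$. For $0<h<(R+T)/2-\rho$, the triangle
$$K=\{(r,t):\rho\le r\le t\le2\rho+2h-r\}$$
has area $h^2$ and lies in $t<T'$.

We prove both estimates in (4) together. Let $\|\cdot\|$ be the norm of $L^2(\mathbb S^2)$, or that of $L^1(\mathbb S^2)$ with $L=0$. In either case $\Pi_L$ is a contraction. Put $J=\int_\rho^{\rho+h}\|f\|\,dr$.

*Forward estimate.* Averaging over circles of a fixed radius on $\mathbb S^2$ is a contraction in both norms. Kirchhoff's formula therefore gives, for a source $\Psi/r$,
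$$\big\|r\,(E*(\Psi/r))(r\,\cdot,t)\big\|\le\frac12\int_0^\infty\!\int_{|r-s|}^{r+s}\|\Psi(r'\,\cdot,t-s)\|\,dr'\,ds.$$
Apply this to (12); it extends to the delta term by mollification in time. At points of $K$, only sources in $K$ contribute. Hence
$$\sup_K\|rW\|\le J+\frac12\iint_K\|\Phi\|\,dr\,dt,\qquad \iint_K\|\Phi\|\,dr\,dt\le C\Big(h^2\sup_K\|rW\|+hJ\Big).$$
For small $h$ it follows that
$$\iint_K\|\Phi\|\,dr\,dt\le ChJ. \tag{13}$$

*Sideways estimate.* Use the coordinates $\xi=(t+r)/2$ and $\eta=(t-r)/2$, for which $d\xi\,d\eta=\frac12dr\,dt$. On $K$ put
$$v=\Pi_L(rW),\qquad Q=r^{-2}\Delta_{\mathbb S^2}v+\Pi_L\Phi,$$
and extend both by zero to the half-plane $\xi<\rho+h$. There (12) gives
$$v_{\xi\eta}=(\Pi_Lf)(\xi)\,\delta(\eta)+Q.$$
By the support of $v$, the value $v(\xi,\eta)$ is minus the integral of the right side over $\{\xi'<\xi,\ \eta'>\eta\}$.

For $\eta<0$ we have $v=0$. It follows that $(\Pi_Lf)(\xi)=-\int Q(\xi,\eta')\,d\eta'$. With $H(r)=\int\|Q(r,t)\|\,dt$, this yields
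$$\int_\rho^{\rho+h}\|\Pi_Lf\|\,dr\le\frac12\int_\rho^{\rho+h}H\,dr. \tag{14}$$

For $\eta>0$ we obtain
$$\|v(r,t)\|\le\frac12\iint_{|t-t'|<r-r'}\|Q(r',t')\|\,dr'\,dt'.$$
Integration in $t$ gives
$$\int\|v(r,t)\|\,dt\le y(r):=\int_\rho^r(r-r')H(r')\,dr'.$$
With $\kappa=L/\rho$, we thus have
$$y''=H\le\kappa^2y+\int\mathbf 1_K\|\Phi\|\,dt,\qquad y(\rho)=y'(\rho)=0.$$
Variation of constants gives
$$\int_\rho^{\rho+h}H\,dr=y'(\rho+h)\le\cosh(\kappa h)\iint_K\|\Phi\|\,dr\,dt.$$
Together with (13) and (14), this proves (4).

*The three criteria.* Suppose $f$ does not vanish on the annulus. Let $\rho\ge R$ be maximal such that $f=0$ on $R<r<\rho$. Then $\rho<(R+T)/2$, and $J>0$ for every $h>0$.

Under condition 1, take $L=(2\gamma)^{1/s}/h$. Along the given sequence,
$$\|(1-\Pi_L)f\|_{L^2,h}\le L^{-s}\|f\|_{H^s,h}\le\tfrac12\|f\|_{L^2,h}.$$
Since $Lh$ is constant, (4) gives $J\le(\frac12+C'h)J$. This is impossible for small $h$.

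Under condition 2, $\|\Pi_0f\|_{L^1,h}=\|f\|_{L^1,h}$, which contradicts (4).

Under condition 3, the Goursat identity $ru_q(r\theta,r)=\int_0^rq(\sigma\theta)\,d\sigma$ and the equality of the data give $\phi=0$ at $r=R$. Hence $\phi=0$ at $r=\rho$, and $\|\phi\|_{H^1,h}\le h\|f\|_{H^1,h}$. Integrating (3) gives
$$\|f\|_{H^1,h}\le C\big(h\|f\|_{H^1,h}+\|f\|_{L^2,h}\big).$$
For small $h$, the inequality in condition 1 therefore holds at this $\rho$ with $s=1$. We have just seen that this is impossible. ∎

## 7. The threshold $3R$

Rakesh and Sacks mention the expectation that interior uniqueness fails for $T<3R$. It already fails at $q=0$.

**Proposition 9.** If $R<T<3R$, there is a nonzero bounded radial potential $q$, supported in $r\le R$, with $F_{R,T,\mathbb S^2}(q)=F_{R,T,\mathbb S^2}(0)$.

*Proof.* Let $q\in L^\infty(0,R)$, extended by zero, and let $v=ru_q$. In the coordinates $\xi\ge\eta\ge0$ of Section 6,
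$$v(\xi,\eta)=\int_\eta^\xi q(\sigma)\,d\sigma+\int_\eta^\xi\!\int_0^\eta q(\xi'-\eta')v(\xi',\eta')\,d\eta'\,d\xi'.$$
For $r=\xi-\eta\ge R$, the right side is independent of $\xi$. Call it $g_q(\eta)$. Put $a=(T-R)/2<R$. The data vanish if $g_q=0$ on $[0,a]$.

By the Neumann series, $q\mapsto v\in L^\infty(\{\xi\le R+a\})$ is analytic near $0$, with $v=O(\|q\|_\infty)$. The double integral is a bounded bilinear map of $(q,v)$ into Lipschitz functions. So $q\mapsto g_q\in W^{1,\infty}(0,a)$ is analytic near $0$, and its derivative at $0$ is
$$q\mapsto\int_\eta^Rq(\sigma)\,d\sigma.$$
This derivative is an isomorphism on the subspace of functions that are constant on $(a,R)$. A complement of that subspace is the kernel, which consists of the functions supported in $[a,R]$ with integral zero. The kernel is nontrivial, so the implicit function theorem gives nonzero $q$ with $g_q=0$ on $[0,a]$. ∎
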